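\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\textbf{A Short Proof of the}\\ \textbf{Stronger Monotone CSE Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Sam, and Shin (2024) state that a competitive signaling equilibrium (CSE)
of a large matching market is monotone in the stronger set order if and only if
it passes Criterion D1. We give a short proof built on one observation: the set
of sender types that survive D1 rises with the action, on and off the
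equilibrium path. The proof needs no case analysis of jumps and no outside
theorem, and it shows that D1 implies monotonicity for finite type sets as well.
Read literally, the original statement is false. We prove it with three
qualifications, each of which the original proof relies on, and show by example
that none can be dropped.
\end{abstract}

\section{Introduction}

A worker who picks a level of schooling that nobody else picks leaves firms free
to think what they like about her ability. What they think decides who would
hire her and at what wage, so a matching market with signaling usually has many
equilibria. One way to narrow them down is Criterion D1, which attributes an
unexpected action to the types most willing to take it. Another is to ask that
higher actions point to higher types.

\paragraph{Stronger monotone CSE}
The main theorem of Han, Sam, and Shin (2024), henceforth HSS, says that the two
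approaches agree. Under single crossing assumptions, a competitive signaling
equilibrium (CSE) passes D1 if and only if its actions, beliefs, reactions, and
matching are all monotone in the stronger set order (their Theorem
2).\footnote{Numbers of results refer to the version of arXiv:2109.03370 dated
January 26, 2024.} Their proof has four stages. It establishes monotonicity on
the path. It computes the D1 belief off the path, distinguishing actions inside
a jump of the sender's strategy from actions above or below its range. It goes
through these cases again for monotone beliefs. Finally, it applies the Monotone
Selection Theorem of Milgrom and Shannon (1994) to the receivers.

\paragraph{A single comparison}
We never compute a belief. Suppose that a high type survives D1 at a low action
and a low type survives at a high action. Survival supplies a reaction to each
action such that the high type weakly prefers the low action and the low type
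weakly prefers the high one. Single crossing forbids this. A type also survives
at her own equilibrium action, so the same comparison covers the path. Hence the
survivors rise with the action (Lemma \ref{lem:main}), and D1 beliefs are
monotone. Conversely, an off-path action splits the types into those who act
below it and those who act above it. Both the survivors and the support of a
monotone belief lie between the two groups, and a continuum has room there for
only one point.

\paragraph{Scope of the equivalence}
The theorem cannot be proved exactly as printed, for three reasons.
\begin{enumerate}
\item The proof in HSS needs strict single crossing of the receiver's
\emph{expected} utility. Their Assumption B does not imply it, and under that
assumption a D1 equilibrium can have decreasing matching (Example 1). We assume
the needed property and derive it from their quasilinear assumptions.
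\item Their proof shows that D1 deletes all types but one, and takes for granted
that the last one survives. It may not, and then no belief passes D1 (Example
2). We give a simple condition that rules this out.
\item Their proof inserts a third type between any two. With finitely many
types, a monotone equilibrium can fail D1 (Example 3).
\end{enumerate}
The first point concerns only the matching function. The other two concern only
the implication from monotonicity to D1. Theorem \ref{thm:main} is the theorem
of HSS with these three points made explicit.

\subsection{Related literature}

Criterion D1 is due to Banks and Sobel (1987) and Cho and Kreps (1987). The
model, the equilibrium notion, and the equivalence proved here are due to HSS,
who take the assumption on the sender's utility from Liu and Pei (2020) and the
stronger set order from Shannon (1995). The device of inserting an intermediate
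type also comes from HSS.

The closest antecedent of Lemma \ref{lem:main} is in Cho and Sobel (1990). They
show that, under D1, an action above the equilibrium action of some type is not
attributed to lower types. Ramey (1996) extends their analysis to a continuum of
types. Their comparison has an equilibrium action on one side, whereas ours
allows both actions to be off the path. The exchange of two inequalities that
proves the lemma is the familiar revealed preference step behind the theorem of
Milgrom and Shannon (1994). What we add is its application to the survivors of
D1.

Quah and Strulovici (2012) study the failure of single crossing to survive
averaging. Example 1 is an instance of this failure inside an equilibrium.

\section{Competitive signaling equilibrium}

We recall the model of HSS. Unit masses of senders and receivers have types
$z\in Z$ and $x\in X$, with distributions $G$ and $H$. A sender takes an action
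$s\in S$, and the receiver matched with her takes a reaction $t\in T$. Their
utilities are $u(t,s,z)$ and $g(t,s,z,x)$. Anyone may stay out and get zero. A
sender does so by taking the least action $\eta$. The sets $S,T,X,Z$ are totally
ordered, and $Z$ has its order topology. Beliefs are Borel probability measures
on $Z$ that are concentrated on their supports, which is automatic for
$Z\subset\R$. Expected utilities are taken to be finite.

Let $\sigma:Z\to S$ be the senders' strategy. An action is \emph{on path} if it
lies in $\sigma(Z)$, and $S^*:=\sigma(Z)\setminus\{\eta\}$. The belief after
$s\in S$ is $\mu(s)$. An action $s\in S^*$ receives the reaction $\tau(s)$ and
is matched with the receiver types in $m(s)\subset X$. Put
\[
V(s,x):=\E_{\mu(s)}\,g(\tau(s),s,z,x).
\]
An \emph{outcome} $o$ for a sender is either a pair $(t,s)$ or the outside
option, and $u(o,z)$ is its utility to type $z$. An action $s\in S^*$ yields the
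outcome $(\tau(s),s)$. The action $\eta$, when on path, yields the outside
option. Let $U(z)$ be the utility to $z$ of the outcome that $\sigma(z)$ yields.

\begin{definition}
The profile $\{\sigma,\mu,\tau,m\}$ is a CSE if the following hold.
\begin{enumerate}
\item[(E1)] $U(z)\ge0$, and no on-path action gives type $z$ more than $U(z)$.
\item[(E2)] Each receiver chooses optimally among $S^*$ and staying out. In
particular, $x\in m(s)$ implies $V(s,x)\ge V(s',x)$ for all $s'\in S^*$.
\item[(E3)] For on-path $s$, the belief $\mu(s)$ follows Bayes' rule if
$G(\sigma^{-1}(s))>0$, and has support $\cl\sigma^{-1}(s)$ otherwise.
\item[(E4)] Every Borel set of actions in $S^*$ attracts equal masses of senders
and receivers. No sender and receiver both gain strictly by matching at some
$t\in T$, with the sender keeping her action in $S^*$ or moving to an off-path
one, and the receiver holding the beliefs $\mu$.
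\end{enumerate}
\end{definition}

Condition (E4) is needed only to check the examples. The theorem is proved in
full in the next section. Supplementary proofs are in the appendix.

\section{Stronger monotone CSE}

\begin{definition}[Criterion D1]\label{def:D1}
Type $z$ is \emph{deleted} at an off-path action $s$ if there is a type $y$ such
that, for every $t\in T$,
\[
u(t,s,z)\ge U(z)\ \Longrightarrow\ u(t,s,y)>U(y).
\]
Otherwise $z$ \emph{survives}. A CSE passes Criterion D1 if, at every off-path
$s$, all types in $\supp\mu(s)$ survive.\footnote{This is Definition 4 of HSS,
with the implication required for every $t$, as their accompanying text
explains. They ask that $\supp\mu(s)$ lie in every non-empty set that omits only
deleted types. This is the same requirement once $Z$ has two elements.}
\end{definition}

\begin{definition}[Stronger monotonicity]
Write $A\le_c B$ if $a\le b$ for all $a\in A$ and $b\in B$. A set-valued map $M$
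is \emph{monotone} if $s<s'$ implies $M(s)\le_c M(s')$. A CSE is \emph{stronger
monotone} if $\sigma$ and $\tau$ are non-decreasing and $\supp\mu$ and $m$ are
monotone.
\end{definition}

The assumption on senders is that of HSS. The words increasing and decreasing
are meant strictly.

\begin{description}
\item[Assumption A] The utility $u$ is decreasing in $s$, increasing in $t$,
and, for $s\ne\eta$, increasing in $z$. If $(t,s)<(t',s')$ in the product order
and $y<z$, then $u(t',s',y)\ge u(t,s,y)$ implies $u(t',s',z)>u(t,s,z)$.
\end{description}

Fix a CSE. For off-path $s$, let $O(s):=\{(t,s):t\in T\}$. For on-path $s$, let
$O(s)$ consist of the one outcome that $s$ yields. For every $s\in S$, define
\[
\Gamma(s):=\bigl\{z:\ \forall y\in Z\ \ \exists o\in O(s)\ \text{ with }\
u(o,z)\ge U(z)\ \text{ and }\ u(o,y)\le U(y)\bigr\}.
\]
Off the path, $\Gamma(s)$ is exactly the set of survivors. On the path, (E1)
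gives
\begin{equation}\label{eq:path}
z\in\Gamma(\sigma(z))\quad\text{for all }z\in Z.
\end{equation}

\begin{lemma}\label{lem:main}
Under Assumption A, $\Gamma$ is monotone.
\end{lemma}

\begin{proof}
Let $s<s'$, $z\in\Gamma(s)$, and $y\in\Gamma(s')$, and suppose that $y<z$. By
the definition of $\Gamma$, there are $o\in O(s)$ and $o'=(t',s')\in O(s')$ with
\[
u(o',y)\ge U(y)\ge u(o,y)\qquad\text{and}\qquad u(o,z)\ge U(z)\ge u(o',z).
\]
If $o$ is the outside option, then $u(o',z)>u(o',y)\ge0=u(o,z)$. If $o=(t,s)$,
then $y$ weakly prefers the costlier action, so $t'>t$, and single crossing
gives $u(o',z)>u(o,z)$. Either way the second chain of inequalities is
contradicted.
\end{proof}

We turn to the receivers. Assumption B of HSS asks that $g$ be supermodular in
$(t,s,z)$, be increasing in $x$, and have the single crossing property in
$((t,s,z);x)$ and the strict one in $(z;x)$.\footnote{A function $f$ has the
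single crossing property in $(a;x)$ if, for $a<a'$, the difference
$f(a',x)-f(a,x)$ stays non-negative as $x$ rises once it is non-negative, and
stays positive once it is positive. The property is strict if a non-negative
difference is positive at every higher $x$.} Their proof infers from it that $V$
has the strict single crossing property. Example 1 shows that the inference
fails, so we state single crossing for expected utilities.

\begin{description}
\item[Assumption B$'$] Let $t<t'$, $s<s'$, and $x<x'$, and let $\nu\ne\nu'$ be
beliefs with $\supp\nu\le_c\supp\nu'$. Then
\[
\E_{\nu'}g(t',s',z,x)\ge\E_{\nu}g(t,s,z,x)\ \Longrightarrow\
\E_{\nu'}g(t',s',z,x')>\E_{\nu}g(t,s,z,x').
\]
\end{description}

We use it only at equilibrium reactions and beliefs, where it is precisely the
property of $V$ that HSS invoke. It holds when the two single crossing
conditions in Assumption B are read as conditions on differences, as Lemma
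\ref{lem:diff} in the next section shows.

Say that sender types form a \emph{continuum} if there is a third type between
any two and $G$ gives positive mass to every non-empty open interval. A real
interval with a positive density is the leading case.

\begin{theorem}[Stronger Monotone CSE Theorem]\label{thm:main}
Let Assumptions A and B$'$ hold.
\begin{enumerate}
\item[(i)] Every CSE that passes Criterion D1 is stronger monotone.
\item[(ii)] If sender types form a continuum, every stronger monotone CSE passes
Criterion D1, unless at some off-path action no belief could pass it, that is,
no type survives.
\end{enumerate}
Assumption B$'$ is needed only for the monotonicity of $m$ in (i). Everything
else holds for arbitrary $g$.
\end{theorem}

\begin{proof}
(i) We have $\supp\mu(s)\subset\cl\Gamma(s)$ for every $s$: off the path by D1,
and on the path by (E3) and \eqref{eq:path}. Taking closures preserves $\le_c$,
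so $\supp\mu$ is monotone by Lemma \ref{lem:main}. By the same lemma and
\eqref{eq:path}, $\sigma(z)<\sigma(y)$ implies $z\le y$, so $\sigma$ is
non-decreasing.

Let $s<s'$ be in $S^*$. Some sender weakly prefers the costlier action $s'$, so
$\tau(s)<\tau(s')$. Also $\mu(s)\ne\mu(s')$. Otherwise, having ordered supports,
both would be the point mass at one type $a$, and (E3) would give
$s=\sigma(a)=s'$. Now take $x\in m(s)$ and $x'\in m(s')$. If $x'<x$, Assumption
B$'$ turns $V(s',x')\ge V(s,x')$ into $V(s',x)>V(s,x)$, contrary to (E2). So $m$
is monotone.

(ii) First, $y\in\supp\mu(\sigma(y))$ for every type $y$. This is immediate from
(E3) if the set of types who choose $\sigma(y)$ is $G$-null or equals $\{y\}$.
Otherwise that set is a non-degenerate interval, because $\sigma$ is
non-decreasing, and it meets every neighborhood of $y$ in positive mass.

Let $s$ be off path, $a\in\supp\mu(s)$, and $b\in\Gamma(s)$. Suppose that
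$a\ne b$, and pick $y$ strictly between them. Then $\sigma(y)\ne s$, and $y$
belongs to both $\supp\mu(\sigma(y))$ and $\Gamma(\sigma(y))$. Both maps are
monotone. So $y\le a$ and $y\le b$ if $\sigma(y)<s$, while $y\ge a$ and $y\ge b$
if $\sigma(y)>s$. Neither is possible. Hence $a=b$, and
$\supp\mu(s)\subset\Gamma(s)$ whenever $\Gamma(s)$ is non-empty.
\end{proof}

The description of D1 beliefs in Proposition 1 of HSS now comes as a by-product.
With a continuum of types, the last paragraph of the proof applies equally to
two points of $\Gamma(s)$, so at most one type survives at an off-path action
$s$. By Lemma \ref{lem:main}, all lower types act below $s$ and all higher types
act above it.

\section{Scope of the equivalence}

\subsection{Quasilinear utility}

We give conditions on primitives under which Assumption B$'$ holds and the
exception in Theorem \ref{thm:main}(ii) does not arise.

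\begin{lemma}\label{lem:diff}
Suppose that, for $t<t'$, $s<s'$, and $z\le z'$, the difference
$g(t',s',z',x)-g(t,s,z,x)$ is non-decreasing in $x$, and is increasing in $x$ if
$z<z'$. Then Assumption B$'$ holds.
\end{lemma}

\begin{proposition}\label{prop:survive}
Let Assumption A hold, let $Z$ be compact, and let $u$ be continuous in $z$. Fix
a CSE and an off-path action $s$. If every type $z$ has a reaction $t(z)\in T$
with $u(t(z),s,z)=U(z)$, then some type survives at $s$.
\end{proposition}

In Section 4 of HSS, $Z$ is a compact real interval, $G$ has a positive density,
$T\subset\R$, and
\[
u=t-c(s,z),\qquad g=v(x,s,z)-t.
\]
The cost $c\ge0$ is continuous, increasing in $s$, and decreasing in $z$ for
$s\neq\eta$, and $-c$ is strictly supermodular. The surplus $v$ is supermodular,
and strictly so in $(z,x)$. Call this the \emph{quasilinear model}.

A cap or a floor on reactions can make D1 delete every type. The remedy is to
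let $t$ in Definition \ref{def:D1} range over all of $\R$, while equilibrium
reactions stay in $T$. The proofs of Lemma \ref{lem:main}, Theorem
\ref{thm:main}, and Proposition \ref{prop:survive} are unaffected, since they
never use the feasibility of a reaction to an off-path action. A type that
survives the test over $T$ also survives the test over $\R$, and at most one
type does. So the two tests agree whenever the first leaves a survivor.

\begin{corollary}\label{cor:ql}
In the quasilinear model, with D1 tested over all real reactions, a CSE is
stronger monotone if and only if it passes Criterion D1. If
$T\supset[0,\infty)$, the same holds with D1 tested over $T$.
\end{corollary}

\begin{proof}
Assumption A follows from the conditions on $c$. Lemma \ref{lem:diff} gives
Assumption B$'$, because $v(x,s',z')-v(x,s,z')$ is non-decreasing in $x$ for
$s<s'$, and $v(x,s,z')-v(x,s,z)$ is increasing in $x$ for $z<z'$. Proposition
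\ref{prop:survive} applies with $t(z)=U(z)+c(s,z)\ge0$. Now use Theorem
\ref{thm:main}.
\end{proof}

\subsection{Counterexamples}

Each example satisfies Assumptions A and B as printed in HSS and violates the
printed conclusion. Each lacks just one of our three qualifications. Throughout,
$\eta=0$, the distributions $G$ and $H$ are uniform, and
\[
u(t,s,z)=t+2z-\frac{6s}{1+z}.
\]
Appendix \ref{app:ex} checks the assumptions and the equilibrium conditions.

\paragraph{Example 1 (Assumption B is not enough)}
Let $Z=X=[0,6]$, $S=\{0,1,2\}$, $T=[1,3]$, and
\[
g(t,s,z,x)=10(z-t)-8x\max\{t-z,0\}+30x-39.
\]
Senders in $[0,1)$ stay out, those in $[1,2)$ choose action $1$, and those in
$[2,6]$ choose action $2$. Reactions are $\tau(1)=1$ and $\tau(2)=3$. Then
\[
V(1,x)=30x-34,\qquad V(2,x)=29x-29,
\]
and the market clears with $m(1)=[5,6]$ and $m(2)=[1,5)$. No action is off path,
so this CSE passes D1. Yet $m$ is decreasing: high receivers dislike the risk in
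the wide pool. All but two receiver types strictly prefer their choice, so
tie-breaking cannot restore monotonicity.

\paragraph{Example 2 (No survivor)}
Keep $Z$, $X$, $T$, $\sigma$, and $\tau$ from Example 1. Add the action $3$, and
let $g=\frac25x(1+z)-t$. Now $V(1,x)=x-1$ and $V(2,x)=2x-3$, and the market
clears with $m(1)=[1,2)$ and $m(2)=[2,6]$. For all $t\in T$ and $z\in Z$,
\[
u(t,3,z)<u(3,2,z)\le U(z).
\]
Hence every type is deleted at action $3$, and any belief there supports the
CSE. With $\mu(3)$ the point mass at $6$, the CSE is stronger monotone and fails
D1. One might instead waive D1 wherever it deletes every type. Then the other
implication fails, since the point mass at $0$ would pass.

\paragraph{Example 3 (Two types)}
Let $Z=X=\{0,2\}$, $S=\{0,1,2\}$, $T=\R$, and $g=x(1+z)-t$. The low types on
both sides stay out. The high types match, with $\sigma(2)=2$ and $\tau(2)=3$.
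At the off-path action $1$, sender type $0$ weakly gains if and only if
$t\ge6$, and type $2$ if and only if $t\ge1$. So $\Gamma(1)=\{2\}$. With
$\mu(1)$ the point mass at $0$, we obtain a stronger monotone CSE that fails D1.

\section{Concluding remarks}

The link between Criterion D1 and monotonicity rests on the fact that surviving
types rise with the action. This fact needs only the sender's single crossing
property. A continuum of types is what makes the converse true, and the
receiver's utility matters only for who is matched with whom. We have not
revisited the existence and uniqueness results in Section 4 of HSS. Corollary
\ref{cor:ql} supplies the equivalence on which those results draw, for any
interval of feasible reactions.

\appendix
\bigskip
\begin{center}
{\LARGE\textbf{Appendix}}
\end{center}

\section{Proof of Lemma \ref{lem:diff}}

Take $t,t',s,s',x,x',\nu,\nu'$ as in Assumption B$'$, and put
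\[
\alpha(z'):=g(t',s',z',x')-g(t',s',z',x),\qquad
\beta(z):=g(t,s,z,x')-g(t,s,z,x).
\]
It suffices to show that $\E_{\nu'}\alpha>\E_\nu\beta$. For $z\in\supp\nu$ and
$z'\in\supp\nu'$, the hypothesis gives $\alpha(z')\ge\beta(z)$, with equality
only if $z=z'$. Taking the infimum and supremum over these supports,
\[
\E_{\nu'}\alpha\ \ge\ \inf\alpha\ \ge\ \sup\beta\ \ge\ \E_\nu\beta.
\]
If equality held throughout, $\alpha$ and $\beta$ would equal one constant on
sets $A'\subset\supp\nu'$ and $A\subset\supp\nu$ of probability one. Then $z=z'$
for all $z\in A$ and $z'\in A'$, so $\nu$ and $\nu'$ would be the same point
mass. This contradicts $\nu\ne\nu'$. \qed

\section{Proof of Proposition \ref{prop:survive}}

We follow the usual practice of looking for the type that needs the lowest
reaction. By (E1), $U$ is the pointwise maximum of the continuous functions
$u(o,\cdot)$ over on-path outcomes $o$, so it is lower semicontinuous. Hence
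each set
\[
K(y):=\{z:u(t(y),s,z)\ge U(z)\}=\{z:t(z)\le t(y)\}
\]
is closed. These sets are non-empty and nested, so by compactness they share a
point $z^*$. Thus $t(z^*)\le t(y)$ for all $y$. At the reaction $t(z^*)$, type
$z^*$ is indifferent and no type gains strictly. So $z^*$ survives. \qed

\section{Verification of the examples}\label{app:ex}

Assumption A holds because $u(t',s',z)-u(t,s,z)$ is increasing in $z$ when
$s<s'$, and is a positive constant when $s=s'$ and $t<t'$. In all three examples
$g$ is decreasing in $t$. A sender who keeps her action $s\in S^*$ gains only
from a reaction above $\tau(s)$, which gives any receiver $x$ less than
$V(s,x)$. So (E2) rules out such blocking pairs. On-path beliefs follow Bayes'
rule.

\paragraph{Example 1}
For each $x$, the utility $g$ is an increasing concave function of $z-t$.
Concavity makes it supermodular in $(t,s,z)$. Monotonicity makes the ranking of
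triples $(t,s,z)$ independent of $x$, with higher $z$ strictly better, and this
gives both single crossing properties. Since $t-z\le3$, the slope of $g$ in $x$
is at least $30-24>0$. So Assumption B holds.

For senders, $u(1,1,z)=1+2z-6/(1+z)$ has the sign of $z-1$, and
$u(3,2,z)-u(1,1,z)=2-6/(1+z)$ has the sign of $z-2$. This gives (E1). In the
pool $[1,2)$, the mean of $z-1$ is $1/2$ and $z-1\ge0$. In the pool $[2,6]$, the
mean of $z-3$ is $1$ and the mean of $\max\{3-z,0\}$ is $1/8$. These values give
the stated $V$. Since $V(2,x)-V(1,x)=5-x$ and $V(2,x)$ has the sign of $x-1$,
(E2) holds. On each side of the market, action $1$ attracts mass $1/6$ and
action $2$ attracts mass $4/6$.

\paragraph{Example 2}
The function $g$ is additively separable in $(t,s,z)$, is increasing in $x$, and
has increasing differences in $(z,x)$. So Assumption B holds, and so does
Assumption B$'$ by Lemma \ref{lem:diff}. Senders face the same on-path outcomes
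as in Example 1. The pool means $3/2$ and $4$ give the stated $V$. Since
$V(2,x)-V(1,x)=x-2$ and $V(1,x)=x-1$, (E2) holds, and the masses agree. No
sender gains from action $3$ at any feasible reaction.

\paragraph{Example 3}
Assumptions B and B$'$ hold as in Example 2. The outcome $(3,2)$ gives the
sender types $0$ and $2$ the utilities $-9$ and $3$. It gives the receiver types
$0$ and $2$ the utilities $-3$ and $3$. So (E1) and (E2) hold and the market
clears. A sender gains strictly from action $1$ only if $t>1$. Under the belief
that her type is $0$, receiver $x$ then gets $x-t<x-1$, which is below his
equilibrium utility.

\end{document}
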